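\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb, tikz-cd, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bal{\boldsymbol{\mathit{ba}\ell}}
\def\ubal{\boldsymbol{\mathit{uba}\ell}}
\def\KHaus{{\sf KHaus}}
\def\KRFrm{{\sf KRFrm}}
\def\dev{{\sf DeV}}
\def\pda{{\sf PDA}}
\def\KT{{\sf KT}}
\def\PBSp{{\sf PBSp}}
\def\Sp{{\sf Sp}}
\def\ann{{\sf Ann}}
\def\arch{{\sf Arch}}
\def\cl{{\sf cl}}
\def\RO{\mathcal{RO}}
\def\ZF{{\sf ZF}}
\def\ZFA{{\sf ZFA}}
\def\DC{{\sf DC}}
\def\DMC{{\sf DMC}}
\def\CMC{{\sf CMC}}
\def\BPI{{\sf BPI}}
\newcommand{\Id}{\operatorname{Id}}
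\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Gelfand and de Vries Dualities and Dependent Multiple Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in $\ZF$ that the algebraic categories occurring in Gelfand and de Vries dualities are equivalent iff the axiom $\DMC$ of dependent multiple choice holds. The key step is to prove that Urysohn's lemma implies $\DMC$. It follows that the classic results of Urysohn, Tietze, Kat\v{e}tov-Tong, and Dieudonn\'e are all equivalent to $\DMC$, and that Gelfand duality is equivalent to the boolean prime ideal theorem together with dependent choice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact Hausdorff space $X$ is determined by its $\ell$-algebra $C(X)$ of continuous real-valued functions, and also by its boolean algebra $\RO(X)$ of regular open sets together with the relation $\cl(U)\subseteq V$. The first fact underlies Gelfand duality between the category $\KHaus$ of compact Hausdorff spaces and the category $\ubal$ of uniformly complete bounded archimedean $\ell$-algebras. The second underlies de Vries duality \cite{deV62} between $\KHaus$ and the category $\dev$ of de Vries algebras. Both dualities rely on the axiom of choice to produce points.

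Bezhanishvili, Carai, Morandi, and Olberding \cite{BCMO} unified the two dualities by passing between $\ubal$ and $\dev$ without mentioning points. They went through the categories $\PBSp$ of proximity Baer-Specker algebras and $\KT$ of Kat\v{e}tov-Tong algebras. Their main theorem is that the functors below are equivalences and that the square commutes, meaning that the composite around it is naturally isomorphic to the identity.
\begin{equation}\label{square}
\begin{tikzcd}[column sep=4pc]
\ubal \arrow[d, "\ann"'] & \KT \arrow[l, "\mathfrak R"'] \\
\dev \arrow[r, "\Sp"'] & \PBSp \arrow[u, "D"']
\end{tikzcd}
\end{equation}
Their principal tool is a version of Dieudonn\'e's lemma, which has since been adapted to ordered spaces \cite{BM26}.

The proofs in \cite{BCMO} are described there as choice-free, and they do avoid maximal ideals. However, they use the axiom $\DC$ of dependent choice: in the proof of Dieudonn\'e's lemma \cite[Thm.~4.14]{BCMO}, each term of an infinite sequence is an interpolant selected in terms of the preceding one. Our aim is to prove the theorem from the weakest possible hypothesis. This turns out to be Blass's axiom $\DMC$ of dependent multiple choice \cite{Bla79}, which asks for a finitely branching subtree where $\DC$ asks for a branch.

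\begin{theorem}\label{thm: main}
The following are equivalent in $\ZF$.
\begin{enumerate}[$(1)$]
\item $\DMC$.
\item The functors in \eqref{square} are well-defined equivalences and the square commutes.
\item One of $\ubal$, $\KT$ is equivalent, by any functor, to one of $\dev$, $\PBSp$.
\item Dieudonn\'e's lemma $($as stated in Theorem~\ref{thm: Dieudonne}$)$.
\item Every compact regular frame is completely regular.
\item The Kat\v{e}tov-Tong insertion theorem for normal spaces.
\item Tietze's extension theorem for normal spaces.
\item Urysohn's lemma for normal spaces.
\end{enumerate}
\end{theorem}

We also determine the strength of the top arrow of \eqref{square} and of Gelfand duality itself. Here $\CMC$ is countable multiple choice and $\BPI$ is the boolean prime ideal theorem.

\begin{theorem}\label{thm: second}
The following hold in $\ZF$.
\begin{enumerate}[$(1)$]
\item $\mathfrak R:\KT\to\ubal$ is an equivalence iff $\CMC$ holds.
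\item Gelfand duality holds iff both $\BPI$ and $\DC$ hold.
\end{enumerate}
\end{theorem}

That Urysohn's lemma needs some choice goes back to L\"auchli \cite{Lau62}, and Tachtsis \cite{Tac19} showed that countable choice is not enough. Blass \cite{Bla79} derived the lemma from $\DMC$, and Fossy and Morillon \cite{FM98} proved that $\DMC$ is equivalent to the Baire category theorem for compact Hausdorff spaces. Howard, Keremedis, Rubin, and Rubin \cite{HKRR98} derived $\CMC$ from Tietze's theorem and asked whether Urysohn's lemma implies Tietze's theorem; the question is repeated in \cite[Rem.~2.3]{KW18}. Theorem~\ref{thm: main} answers it affirmatively. It also gives the converse of Blass's result, which to our knowledge was open.

Pointfree Gelfand duality is known to hold without choice for compact \emph{completely} regular frames \cite{Ban97,BM06,CS05}, and the passage from regularity to complete regularity is usually made using $\DC$ (see \cite{BP03}). For a failure of spatial Gelfand duality in $\ZF$ see \cite{BF26}. Since $\DMC$ is not provable in $\ZF$, Theorem~\ref{thm: main} shows that the main theorem of \cite{BCMO} has no proof that is literally choice-free. In set theory with atoms ($\ZFA$), where our proofs are also valid, $\DMC$ is strictly weaker than $\DC$, as the second Fraenkel model shows (see \cite{Jec73}). We do not know whether it is strictly weaker in $\ZF$.

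In Section~\ref{sec: prelim} we recall what is available without choice. In Section~\ref{sec: DMC} we prove the main theorem of \cite{BCMO} from $\DMC$. The converse rests on two constructions of normal spaces. The first, in Section~\ref{sec: CMC}, shows that Urysohn's lemma implies $\CMC$. The second, in Section~\ref{sec: UL}, attaches to each tree a regular $\sigma$-compact space, which is normal by $\CMC$, and extracts a finitely branching subtree from a Urysohn function on it. In Section~\ref{sec: abstract} we deal with arbitrary equivalences, and in Section~\ref{sec: summary} we deduce the two theorems above. Our spaces are not compact, and in an appendix we show that, at least in $\ZFA$, they cannot be replaced by compact ones.

\section{Choice principles and the four categories}\label{sec: prelim}

We work in $\ZF$ and display any further axiom that a statement requires. Regular and normal spaces are assumed to be Hausdorff. We freely use the following theorems of $\ZF$: the spaces $[0,1]$ and $2^\omega$ are compact, finite products of compact spaces are compact, and disjoint compact subsets of a Hausdorff space have disjoint neighborhoods.

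A \emph{tree} on a set $\Sigma$ is a nonempty set $T$ of finite sequences from $\Sigma$ that is closed under initial segments. Its \emph{level} $T_n$ consists of the sequences of length $n$. It is \emph{pruned} if each of its members has a proper extension in $T$.

\begin{definition}
\hfill
\begin{enumerate}
\item $\DC$: Every pruned tree has an infinite branch.
\item $\DMC$: Every pruned tree has a pruned subtree with finite levels.
\item $\CMC$: For each sequence $(I_n)$ of nonempty sets there is a sequence of nonempty finite sets $F_n\subseteq I_n$.
\end{enumerate}
\end{definition}

Clearly $\DC$ implies $\DMC$. Applying $\DMC$ to the tree $\bigcup_n\prod_{i<n}I_i$ yields $\CMC$.

Our algebraic terminology is that of \cite{BCMO}. Thus, $\bal$ is the category of commutative unital archimedean $\ell$-algebras over $\mathbb R$ in which $1$ is a strong order unit, with unital $\ell$-algebra homomorphisms. Its full subcategory $\ubal$ consists of the algebras in which every Cauchy sequence converges in the norm $\|a\|=\inf\{r\ge0:|a|\le r\}$. An algebra in $\bal$ is a \emph{Dedekind algebra} if it is conditionally complete as a lattice, and $D(A)$ denotes the Dedekind completion of $A$.

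\begin{definition}
A \emph{proximity} on $A\in\bal$ is a relation $\lhd$ such that:
\begin{enumerate}[(P1)]
\item $0\lhd0$ and $1\lhd1$;
\item $a\lhd b\Rightarrow a\le b$;
\item $a\le b\lhd c\le d\Rightarrow a\lhd d$;
\item $a\lhd b,\ a\lhd c\Rightarrow a\lhd b\wedge c$;
\item $a\lhd b\Rightarrow -b\lhd-a$;
\item $a\lhd b,\ c\lhd d\Rightarrow a+c\lhd b+d$;
\item $a\lhd b\Rightarrow ra\lhd rb$ for real $r>0$;
\item $0\le a\lhd b,\ 0\le c\lhd d\Rightarrow ac\lhd bd$;
\item $a\lhd b\Rightarrow a\lhd c\lhd b$ for some $c$;
\item $0<a\Rightarrow 0<b\lhd a$ for some $b$.
\end{enumerate}
An element $c$ is \emph{reflexive} if $c\lhd c$. A \emph{KT-proximity} is a proximity on a Dedekind algebra for which $c$ in (P9) can be taken reflexive.
\end{definition}

By (P1)--(P8), the reflexive elements form an $\ell$-subalgebra $\mathfrak R(A,\lhd)$. A \emph{proximity morphism} is a map $\beta$ that preserves $0$, $1$, $\wedge$, and positive scalar multiples, satisfies $\beta(b)=\bigvee\{\beta(a):a\lhd b\}$, satisfies $-\beta(-a)\lhd\beta(b)$ when $a\lhd b$, and for reflexive $c$ preserves $a\vee c$, $a+c$, and (if $c\ge0$) $ca$. Composition is given by $(\beta'\star\beta)(b)=\bigvee\{\beta'\beta(a):a\lhd b\}$.

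Dedekind algebras with a KT-proximity form the category $\pda$, and $\KT$ is its full subcategory of those $(D,\lhd)$ for which $\lhd$ is closed in $D\times D$. We write $\Id(A)$ for the boolean algebra of idempotents of $A$ and $\mathcal S(A)$ for its linear span. If $A=\mathcal S(A)$ and $\Id(A)$ is complete, then $A$ is a \emph{Baer-Specker algebra}. Baer-Specker algebras with a proximity form the category $\PBSp$, where in the definition of a morphism only $c\in\mathbb R$ is considered.

A \emph{de Vries algebra} is a complete boolean algebra with a relation $\prec$ satisfying (P1)--(P5), (P9), and (P10), with the complement $a^*$ in place of $-a$. The morphisms of $\dev$ are the maps $\sigma$ that preserve $0$ and $\wedge$, satisfy $\sigma(b)=\bigvee\{\sigma(a):a\prec b\}$, and satisfy $\sigma(a^*)^*\prec\sigma(b)$ when $a\prec b$. They are composed as above.

In a frame we write $a\prec b$ if $a^*\vee b=1$, where $a^*$ is the pseudocomplement. A \emph{scale} from $a$ to $b$ is a family $(c_r)$, indexed by the dyadic rationals in $[0,1]$, with $c_0=a$, $c_1=b$, and $c_r\prec c_s$ for $r<s$. A frame is \emph{regular} if each $b$ is the join of the elements $a\prec b$, and \emph{completely regular} if each $b$ is the join of the elements from which there is a scale to $b$. Let $\KRFrm$ be the category of compact regular frames, $\mathfrak B(L)=\{a\in L:a=a^{**}\}$ the booleanization of $L$, and $C(L)$ the $\ell$-algebra of continuous real functions on $L$ (see \cite{PP12}). Finally, $\arch(A)$ is the frame of archimedean (equivalently, closed) $\ell$-ideals of $A\in\bal$.

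We collect the known results that we need. None of them requires choice.

\begin{theorem}\label{thm: known}
\hfill
\begin{enumerate}[$(1)$]
\item \textup{(\cite{Bez12}, \cite[Sec.~2.2]{Mas22}, \cite[Sec.~3]{BCMO})} $\mathfrak B:\KRFrm\to\dev$ is an equivalence, where $\mathfrak B(h)(a)=h(a)^{**}$. Pseudocomplements in $\arch(A)$ are annihilators, and $\ann=\mathfrak B\circ\arch$.

\item \textup{(\cite[App.~2]{Ban97}, \cite{Ban01}; see also \cite{BM06,CS05})} For $A\in\bal$, the frame $\arch(A)$ is compact and completely regular, and there is a natural embedding $A\to C(\arch(A))$ with uniformly dense image. If $L$ is compact and completely regular, then $C(L)\in\ubal$ and $\arch(C(L))\cong L$ naturally.

\item \textup{(\cite{BMO16}, \cite[Sec.~4]{BCMO})} $\mathfrak R:\pda\to\bal$ is an equivalence. Its quasi-inverse sends $A$ to $(D(A),\lhd_A)$, where $f\lhd_Ag$ iff $f\le a\le g$ for some $a\in A$. Dedekind algebras are uniformly complete.

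\item \textup{(\cite[Thms.~5.3, 5.6]{BCMO})} Restriction to idempotents is a functor $\Id:\pda\to\dev$. If $A=\mathfrak R(D,\lhd)$, then $\sigma_D(e)=eD\cap A$ defines an isomorphism $\Id(D)\to\ann(A)$.

\item \textup{(\cite{BCMOa}; see also \cite{BMMO15})} $\Id:\PBSp\to\dev$ is an equivalence with quasi-inverse $\Sp$, and the isomorphisms of both categories are the structure-preserving bijections. Here $\Sp(B)$ is the Baer-Specker algebra with idempotents $B$. Any two of its elements can be written as
\begin{equation}\label{decreasing}
s=r_0+\sum_{i=1}^nr_ie_i,\qquad t=r_0+\sum_{i=1}^nr_if_i,
\end{equation}
with $r_1,\dots,r_n>0$ and $(e_i)$, $(f_i)$ decreasing in $B$. The proximity is given by $s\ll t$ iff $e_i\prec f_i$ for all $i$, and $\Sp(\sigma)(s)=r_0+\sum r_i\sigma(e_i)$.

\item \textup{(\cite[Lems.~5.1, 7.3, Prop.~7.4]{BCMO})} If $D$ is a Dedekind algebra, then $\mathcal S(D)$ is uniformly dense in $D$. If $S$ is a Baer-Specker algebra, then $S=\mathcal S(D(S))$.
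\end{enumerate}
\end{theorem}

\begin{remark}
The step in (3) at which one might want to use points is the verification that a morphism $\alpha:A\to A'$ extends to the proximity morphism $\beta(d)=\bigvee\{\alpha(a):a\in A,\ a\le d\}$. We indicate why they are not needed. Sums, meets, and products with positive elements distribute over joins. This shows that $\beta$ is superadditive and yields everything except the inequalities $\beta(d\vee c)\le\beta(d)\vee\alpha(c)$ and, for $c\ge0$, $\beta(cd)\le\alpha(c)\beta(d)$.

For the first we may translate so that $c=0$. If $a\in A$ and $0\le a\le d^+$, then $b=a\wedge(na-\|d\|)$ satisfies $b-d\le d^-\wedge na=0$ and $a\le b^++\|d\|/n$. Thus, $\alpha(a)\le\beta(d)^++\|d\|/n$ for each $n\ge1$. For the second, take $n\ge c$ and observe that
\[
n\beta(d)\ge\beta(cd)+\beta((n-c)d)\ge\beta(cd)+(n-\alpha(c))\beta(d).
\]
\end{remark}

If $(D,\lhd)\in\KT$, then $\mathfrak R(D,\lhd)$ is closed in $D$, hence uniformly complete. Thus, $\mathfrak R$ identifies $\KT$ with the full subcategory of $\ubal$ consisting of those $A$ for which $\lhd_A$ is closed. This accounts for three arrows of \eqref{square}. The fourth, $D$, is meant to send $(S,\ll)$ to $D(S)$ equipped with the closure of $\ll$, and a morphism to its continuous extension. As we will see, it already takes $\DMC$ for this to be well defined.

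\section{Dependent multiple choice and the Dieudonn\'e lemma}\label{sec: DMC}

In this section we show that $\DMC$ suffices for the results of \cite{BCMO}. Our starting point is the idea behind Blass's derivation of Urysohn's lemma \cite{Bla79}: finitely many candidates can be merged into one by taking their meet.

\begin{lemma}[$\DMC$]\label{lem: branch}
If $T$ is a pruned tree on a meet-semilattice and each level of $T$ is closed under coordinatewise meets, then $T$ has an infinite branch.
\end{lemma}

\begin{proof}
Let $T'$ be a pruned subtree with finite levels, and let $b_n\in T_n$ be the meet of $T'_n$. Restriction maps $T'_{n+1}$ onto $T'_n$, so $b_{n+1}$ extends $b_n$.
\end{proof}

\begin{corollary}[$\DMC$]\label{cor: scales}
Every compact regular frame is completely regular, and Urysohn's lemma holds.
\end{corollary}

\begin{proof}
In a compact regular frame, and in the frame of opens of a normal space, $\prec$ is transitive and interpolates. Also, $a\prec b$ and $a'\prec b'$ imply $a\wedge a'\prec b\wedge b'$. Enumerate the dyadic rationals in $(0,1)$. Given $a\prec b$, the partial scales from $a$ to $b$ defined on initial segments of the enumeration form a tree as in Lemma~\ref{lem: branch}. A branch is a scale, and in a space a scale defines a Urysohn function in the usual way.
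\end{proof}

The next lemma isolates the familiar limiting step in Dieudonn\'e's technique.

\begin{lemma}\label{lem: insertion}
Let $A\in\ubal$ be an $\ell$-subalgebra of $E\in\bal$ and let $f,g\in E$. Suppose that for each $\varepsilon>0$ there is $a\in A$ with $f-\varepsilon\le a\le g+\varepsilon$. If $\CMC$ holds or $A$ is separable, then there is $c\in A$ with $f\le c\le g$.
\end{lemma}

\begin{proof}
The sets $A_n=\{a\in A:f-2^{-n}\le a\le g+2^{-n}\}$ are nonempty and closed under binary meets, so $\CMC$ provides a sequence $a_n\in A_n$. If $A$ is separable, then $A_n$ contains a ball around each point of $A_{n+1}$, so we may instead let $a_n$ be the first term of a fixed dense sequence that lies in $A_n$. Put $c_0=a_0$ and
\[
c_{n+1}=\big(a_{n+1}\vee(c_n-2^{-n})\big)\wedge(c_n+2^{-n}).
\]
If $c_n\in A_n$, then $f\le c_n+2^{-n}$ and $c_n-2^{-n}\le g$, so $c_{n+1}\in A_{n+1}$. Since $\|c_{n+1}-c_n\|\le2^{-n}$, the sequence has a limit $c\in A$, and $f\le c\le g$.
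\end{proof}

\begin{corollary}[$\CMC$]\label{cor: R}
$\mathfrak R:\KT\to\ubal$ is an equivalence.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem: insertion} with $E=D(A)$, the relation $\lhd_A$ is closed for each $A\in\ubal$.
\end{proof}

\begin{theorem}[Kat\v{e}tov-Tong; $\DMC$]\label{thm: KT}
Let $f\le g$ be bounded real functions on a normal space, with $f$ upper and $g$ lower semicontinuous. Then there is a continuous $h$ with $f\le h\le g$.
\end{theorem}

\begin{proof}
We may assume $0\le f\le g\le1$. Fix $n\ge1$. For $1\le k\le n$, Corollary~\ref{cor: scales} gives a continuous $h_k$ with values in $[0,1]$ that is $1$ on $\{f\ge k/n\}$ and $0$ on $\{g\le(k-1)/n\}$. The average of the $h_k$ lies between $f-1/n$ and $g+1/n$. Now apply Lemma~\ref{lem: insertion} to the algebra of bounded continuous functions inside that of all bounded functions.
\end{proof}

\begin{theorem}[Dieudonn\'e's lemma; $\DMC$]\label{thm: Dieudonne}
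Let $\lhd$ be a proximity on $S\in\bal$, and suppose $S$ is uniformly dense in $D=D(S)$. Then the closure $\lhd'$ of $\lhd$ in $D\times D$ is a KT-proximity.
\end{theorem}

\begin{proof}
Axioms (P1)--(P8) pass to $\lhd'$ because $S$ is dense and the operations are continuous. For (P3) and (P8) we use that $s\lhd t$ implies $s\wedge s'\lhd t\vee t'$ and $s^+\lhd t^+$. Axiom (P10) holds since $S$ is join-dense in $D$. Therefore, $A=\{c\in D:c\lhd'c\}$ is a closed $\ell$-subalgebra of $D$, and so $A\in\ubal$.

Let $s\lhd t$ in $S$. Consider the tree on $S\times S$ of all sequences $(s_i,t_i)_{i<n}$ such that
\[
s\le s_0\le s_1\le\cdots,\qquad t\ge t_0\ge t_1\ge\cdots,\qquad s_i\lhd t_i\le s_i+2^{-i}\|t-s\|.
\]
Its levels are closed under coordinatewise meets. It is also pruned. Indeed, the empty sequence can be continued by $(s,t)$. If $(s_i,t_i)$ is the last term of a sequence, pick $u$ with $s_i\lhd u\lhd t_i$. By (P6) and (P7), we can continue by
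\[
s_{i+1}=\tfrac12(s_i+u),\qquad t_{i+1}=\tfrac12(u+t_i).
\]
Lemma~\ref{lem: branch} yields a branch. Along it, $s_i$ and $t_i$ converge to a common limit $c\in D$. Then $c\in A$ and $s\le c\le t$.

Now let $f\lhd'g$ and $\varepsilon>0$. There are $s\lhd t$ with $f-\varepsilon\le s$ and $t\le g+\varepsilon$, so some element of $A$ lies between $f-\varepsilon$ and $g+\varepsilon$. By Lemma~\ref{lem: insertion}, there is $c\in A$ with $f\le c\le g$. Thus, $f\lhd'c\lhd'g$ with $c$ reflexive.
\end{proof}

\begin{theorem}[$\DMC$]\label{thm: square}
The functors in \eqref{square} are well-defined equivalences and the square commutes.
\end{theorem}

\begin{proof}
We already know that $\mathfrak R$ and $\Sp$ are equivalences. For $A\in\ubal$, the embedding $A\to C(\arch(A))$ is onto by Lemma~\ref{lem: insertion} with $f=g$. By Corollary~\ref{cor: scales} and Theorem~\ref{thm: known}(2), $\arch:\ubal\to\KRFrm$ is then an equivalence, and hence so is $\ann$.

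We next check that the isomorphisms $\sigma_D$ are natural. Let $\beta:(D,\lhd)\to(D',\lhd')$ be a morphism in $\KT$ and $\alpha:A\to A'$ its restriction to reflexive elements. For $e\in\Id(D)$, put $P=\{a\in A:0\le a\le e\}$. Then $\beta(e)=\bigvee\alpha[P]$, and $P$ spans $I=\sigma_D(e)$. Since multiplication by a positive element preserves joins, an element of $A'$ annihilates $\alpha[I]$ iff it annihilates $\beta(e)$. So the annihilator of $\alpha[I]$ is $\sigma_{D'}(1-\beta(e))$, and its double annihilator $\ann(\alpha)(I)$ is $\sigma_{D'}(\beta(e))$. As $\star$-composition with an isomorphism is ordinary composition, $\Id\cong\ann\circ\mathfrak R$. Consequently, $\Sp\circ\Id:\KT\to\PBSp$ is an equivalence.

Identify $\Sp(\Id(D))$ with $S=\mathcal S(D)$. For $s,t\in S$ written as in \eqref{decreasing}, let
\[
\tau_i(x)=\big(r_i^{-1}(x-r_0-\dots-r_{i-1})\vee0\big)\wedge1.
\]
Then $\tau_i(s)=e_i$, $\tau_i(t)=f_i$, and $x=r_0+\sum r_i\tau_i(x)$ whenever $r_0\le x\le r_0+\dots+r_n$. Each $\tau_i$ preserves $\lhd$ and commutes with $\beta$. Together with (P6) and (P7), this gives $s\lhd t$ iff $s\ll t$, and it also gives $\beta(s)=r_0+\sum r_i\beta(e_i)$. Thus, $\Sp\circ\Id$ simply restricts proximities and morphisms to $\mathcal S(D)$.

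By Theorem~\ref{thm: known}(6), each element of $D$ is uniformly approximated by elements of $S$ from below and from above. Therefore, $D=D(S)$, and the closed relation $\lhd$ is the closure of $\ll$ by (P3). Since $\beta$ is order preserving and commutes with adding constants, it is nonexpansive, so it is the continuous extension of $\beta|_S$. Because $\Sp\circ\Id$ is an equivalence, every object and morphism of $\PBSp$ arises, up to isomorphism, by such a restriction. It follows that the functor $D$ is well defined and quasi-inverse to $\Sp\circ\Id\cong\Sp\circ\ann\circ\mathfrak R$.
\end{proof}

\section{Urysohn's lemma and countable multiple choice}\label{sec: CMC}

We now turn to the converses. In this section we attach to a set $I$ two filters that are easy to separate, but only at the cost of singling out finitely many elements of $I$. We then use a Urysohn function to separate countably many such pairs at once.

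For an infinite set $I$, let $Y(I)$ be the set of its nonempty finite subsets. For finite $F\subseteq I$ put
\[
N_0(F)=\{G\in Y(I):G\cap F=\varnothing\},\qquad N_1(F)=\{G\in Y(I):F\subseteq G\}.
\]
For $j=0,1$, the sets $N_j(F)$ form a base of a proper filter $\mathcal F_j(I)$ on $Y(I)$ with empty intersection. We call $H\subseteq Y(I)$ a \emph{separator} if $H\in\mathcal F_1(I)$ and $Y(I)\setminus H\in\mathcal F_0(I)$. For example, $N_1(\{i\})$ is a separator for each $i\in I$.

\begin{lemma}\label{lem: separator}
There is a definable map that assigns to each infinite set $I$ and each separator $H\subseteq Y(I)$ a nonempty finite subset of $I$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the nonempty family of all finite $F\subseteq I$ with $N_1(F)\subseteq H$. Call a finite subset of $I$ a \emph{transversal} if it meets each member of $\mathcal A$. There is a finite $F'$ with $N_0(F')\cap H=\varnothing$. It is a transversal, since $N_0(F')$ meets $N_1(F)$ whenever $F\cap F'=\varnothing$. Let $m\ge1$ be the least size of a transversal.

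We show by induction on $j\le m$ that each set $E$ of size $m-j$ lies in only finitely many transversals of size $m$. This is clear for $j=0$. If $j>0$, then $E$ misses some $F\in\mathcal A$. Each transversal containing $E$ then contains one of the finitely many sets $E\cup\{i\}$ with $i\in F$, and the inductive hypothesis applies. Taking $j=m$, we see that the union of all transversals of size $m$ is a nonempty finite set.
\end{proof}

\begin{theorem}\label{thm: UL CMC}
Urysohn's lemma implies $\CMC$.
\end{theorem}

\begin{proof}
Let $(I_n)$ be a sequence of nonempty sets. Replacing $I_n$ by $I_n\times\omega$, we may assume that they are infinite. Let $\mathcal J_n$ be the set of intervals $[k2^{-n},(k+1)2^{-n}]$ with $0\le k<2^n$. For $J=[J_0,J_1]\in\mathcal J_n$, let $Y_J=\{J\}\times Y(I_n)$, and let $\mathcal F_{J,j}$ be the copy of $\mathcal F_j(I_n)$ on $Y_J$. Let $X$ be the disjoint union of $[0,1]$ and all the $Y_J$. Declare $O\subseteq X$ to be open if for each $r\in O\cap[0,1]$:
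\begin{enumerate}[(a)]
\item for some $\varepsilon>0$, the set $O$ contains $[0,1]\cap(r-\varepsilon,r+\varepsilon)$ and each $Y_J$ with $J\subseteq(r-\varepsilon,r+\varepsilon)$;
\item $O\cap Y_J\in\mathcal F_{J,j}$ whenever $r=J_j$.
\end{enumerate}
This is a topology. If $W$ is open in the usual topology of $[0,1]$, then
\[
\widehat W=W\cup\bigcup\{Y_J:J\text{ has an endpoint in }W\}
\]
is open in $X$. Thus, the subspace $[0,1]$ has its usual topology, and so is compact. Note that (a) is unaffected if $O$ is changed inside finitely many $Y_J$.

We show that $X$ is Hausdorff. Each point outside $[0,1]$ is clopen, since the filters have empty intersection. Distinct points of $[0,1]$ have open neighborhoods $W,W'$ in $[0,1]$ at positive distance. Then $\widehat W\cap\widehat{W'}$ is the union of the finitely many $Y_J$ for which $J$ has one endpoint in $W$ and the other in $W'$. For each such $J$ choose a separator in $Y_J$. In the neighborhood containing $J_1$ replace $Y_J$ by this separator, and in the other replace $Y_J$ by its complement. The resulting sets are open and disjoint.

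To see that $X$ is normal, let $E,F$ be disjoint closed sets. The compact sets $E\cap[0,1]$ and $F\cap[0,1]$ have disjoint open neighborhoods $U$ and $V$. Since all remaining points are isolated, $(U\setminus F)\cup E$ and $(V\setminus E)\cup F$ are disjoint open sets.

By Urysohn's lemma, there is a continuous $f:X\to[0,1]$ with $f(0)=0$ and $f(1)=1$. For each $n$, let $J$ be the leftmost member of $\mathcal J_n$ with $f(J_0)<f(J_1)$. By (b), $f$ converges to $f(J_j)$ along $\mathcal F_{J,j}$. Therefore,
\[
H_n=\{G\in Y(I_n):2f(J,G)>f(J_0)+f(J_1)\}
\]
is a separator. Applying Lemma~\ref{lem: separator} to the sequence $(H_n)$ finishes the proof.
\end{proof}

The same lemma gives the converse of Corollary~\ref{cor: R}. This is an analogue of the result of \cite{HKRR98} that Tietze's theorem implies $\CMC$.

\begin{proposition}\label{prop: R CMC}
If $\lhd_A$ is closed for each $A\in\ubal$, then $\CMC$ holds.
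\end{proposition}

\begin{proof}
Let $(I_n)$ be a sequence of infinite sets. Let $Z$ be the disjoint union of the sets $Y(I_n)$ and of copies $\omega_{n,j}$ of $\omega$ for $n\in\omega$ and $j=0,1$. Let $D$ be the Dedekind algebra of bounded real functions on $Z$. Let $A$ consist of those $a\in D$ such that, for all $n$ and $j$, the limits of $a$ along $\mathcal F_j(I_n)$ and along $\omega_{n,j}$ exist and agree. Then $A$ is a closed $\ell$-subalgebra of $D$ containing the characteristic functions of points. Hence, $A\in\ubal$ and $D=D(A)$.

Let $f$ be $2^{-n}$ on each $\omega_{n,1}$ and $0$ elsewhere, and let $g$ be $0$ on each $\omega_{n,0}$ and $1$ elsewhere. Given $m$, choose separators $H_n\subseteq Y(I_n)$ for $n<m$. The characteristic function of $\bigcup_{n<m}(H_n\cup\omega_{n,1})$ belongs to $A$ and witnesses $f-2^{-m}\lhd_Ag$. Since $\lhd_A$ is closed, there is $c\in A$ with $f\le c\le g$. The limit of $c$ is $0$ along $\mathcal F_0(I_n)$ and at least $2^{-n}$ along $\mathcal F_1(I_n)$. Thus, $\{G\in Y(I_n):c(G)>2^{-n-1}\}$ is a separator for each $n$, and Lemma~\ref{lem: separator} applies.
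\end{proof}

\section{Urysohn's lemma and dependent multiple choice}\label{sec: UL}

In this section we prove that Urysohn's lemma implies $\DMC$. The difficulty is to encode a tree by a space whose normality can be verified. By Theorem~\ref{thm: UL CMC}, we may use $\CMC$ to do so.

Fix a pruned tree $T$ on a set $\Sigma$. Let $P$ be the set of words
\[
p=(s_1,k_1)\cdots(s_n,k_n)\qquad(n\ge0,\ k_i\in\omega)
\]
such that $\bar p:=(s_1,\dots,s_n)\in T$. The \emph{children} of $p$ are the words $p(s,k)$ that belong to $P$. Each word has a child since $T$ is pruned. We say that $q$ is \emph{to the left of} $p$ if there are $u$, $s$, and $j<k$ such that $q$ extends $u(s,j)$ and $p$ extends $u(s,k)$; here each word counts as an extension of itself. Set
\[
q\le p\iff q\text{ extends }p\text{ or }q\text{ is to the left of }p.
\]
This is the Kleene-Brouwer order for an alphabet in which letters are comparable only if their first coordinates agree. It is a partial order whose top is the empty word $\top$.

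Let $\Lambda(p)$ be the set of words to the left of $p$, so that $\dn p\setminus\Lambda(p)$ is the set of extensions of $p$. Let $X$ be the set of finitely generated downsets of $P$, including $\varnothing$.

\begin{lemma}\label{lem: order}
Let $p,q\in P$ and $x\in X$.
\begin{enumerate}[$(1)$]
\item $\Lambda(\top)=\varnothing$, $\Lambda(p(s,0))=\Lambda(p)$, and $\Lambda(p(s,k+1))=\dn p(s,k)$. In particular, $\Lambda(p)\in X$.
\item If $q<p$, then $q<p'<p$ for some child $p'$ of $p$.
\item If $p\notin x$, then $p'\notin x$ for some child $p'$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from the definitions.

(2) If $q$ is to the left of $p$, take any child. If $q$ extends $p(s,j)$, take $p(s,j+1)$.

(3) Take a child $p'=p(s,k)$ with $k$ larger than all integers occurring in a finite set of generators of $x$. Let $g$ be one of these generators. If $p'$ extends $g$, then $p'\ne g$, so $p$ extends $g$. If $p'$ is to the left of $g$, then by the choice of $k$ the two words differ before the last letter of $p'$, so $p$ is to the left of $g$. Both cases contradict $p\notin x$.
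\end{proof}

We give $X$ the topology generated by the sets
\[
U_p=\{x\in X:p<q\text{ for some }q\in x\},\qquad V_p=\{x\in X:p\notin x\}\qquad(p\in P).
\]
This is modeled on the Lawson topology of a continuous lattice.

\begin{lemma}\label{lem: regular}
$X$ is regular and $\cup:X\times X\to X$ is continuous.
\end{lemma}

\begin{proof}
We have $U_p\cap V_p=\varnothing$, and $U_p\cup V_q=X$ if $p<q$. If $x\in U_p$, then by Lemma~\ref{lem: order}(2) there is $q>p$ with
\[
x\in U_q\subseteq X\setminus V_q\subseteq U_p.
\]
If $x\in V_p$, then by Lemma~\ref{lem: order}(3) there is $q<p$ with
\[
x\in V_q\subseteq X\setminus U_q\subseteq V_p.
\]
Thus, each point has a base of closed neighborhoods. As the sets $V_p$ distinguish points, $X$ is Hausdorff and regular. Finally, $x\cup y\in U_p$ iff $x$ or $y$ is in $U_p$, and $x\cup y\in V_p$ iff both are in $V_p$.
\end{proof}

To obtain compact sets without choice we use one-point compactifications of discrete sets, a familiar device in this area (cf.~\cite{FM98}).

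\begin{lemma}\label{lem: sigma compact}
There is a sequence $(K_n)$ of compact sets whose union is $X$.
\end{lemma}

\begin{proof}
Let $\Sigma_\infty=\Sigma\cup\{\infty\}$ be the compact space in which the points of $\Sigma$ are isolated and the neighborhoods of $\infty$ are cofinite. For $\mathbf k=(k_1,\dots,k_n)\in\omega^n$ define $h_{\mathbf k}:\Sigma_\infty^n\to X$ as follows. Given $z$, let $m\le n$ be largest with $(z_1,\dots,z_m)\in T$, let $p=(z_1,k_1)\cdots(z_m,k_m)$, and put
\[
h_{\mathbf k}(z)=\begin{cases}\dn p&\text{if }m=n,\\ \Lambda(p)&\text{if }m<n.\end{cases}
\]

We show that $h=h_{\mathbf k}$ is continuous at $z$. It is constant near $z$ unless $m<n$ and $z_{m+1}=\infty$. In that case, let $z'$ agree with $z$ in the first $m$ coordinates. Then either $h(z')=\Lambda(p)$, or $p(z'_{m+1},k_{m+1})\in P$ and
\[
\Lambda(p)\subseteq h(z')\subseteq\dn p(z'_{m+1},k_{m+1}).
\]
So $h(z)\subseteq h(z')$, and each word in $h(z')\setminus h(z)$ extends $p(z'_{m+1},j)$ for some $j$. Therefore, $h(z)\in U_q$ implies $h(z')\in U_q$. Also, $h(z)\in V_q$ implies $h(z')\in V_q$ unless $z'_{m+1}$ is the $(m+1)$st entry of $\bar q$. This excludes at most one element of $\Sigma$, and continuity follows.

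Each principal downset lies in the image of some $h_{\mathbf k}$. Thus, $X$ is covered by the sets
\[
\{h_{\mathbf k^1}(z^1)\cup\dots\cup h_{\mathbf k^l}(z^l):z^1,\dots,z^l\text{ arbitrary}\}\qquad(l\ge0).
\]
These are compact by Lemma~\ref{lem: regular}, and they are indexed by the countable set of all lists $(\mathbf k^1,\dots,\mathbf k^l)$.
\end{proof}

\begin{lemma}[$\CMC$]\label{lem: normal}
$X$ is normal.
\end{lemma}

\begin{proof}
Let $E,F$ be disjoint closed sets. By regularity and compactness, $E\cap K_n$ has an open neighborhood $O_n$ whose closure misses $F$, and $F\cap K_n$ has an open neighborhood $O'_n$ whose closure misses $E$. These properties are preserved by finite unions, so $\CMC$ provides sequences $(O_n)$ and $(O_n')$. Then
\[
\bigcup_n\Big(O_n\setminus\bigcup_{i\le n}\cl(O'_i)\Big)\quad\text{and}\quad\bigcup_n\Big(O'_n\setminus\bigcup_{i\le n}\cl(O_i)\Big)
\]
are disjoint open neighborhoods of $E$ and $F$.
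\end{proof}

We next show that a continuous function on $X$ depends only on a small part of $T$.

\begin{lemma}[$\CMC$]\label{lem: support}
Let $f:X\to\mathbb R$ be continuous. There is an increasing sequence of finite sets $\Gamma_n\subseteq T$, whose union $\Gamma$ is closed under initial segments, with the following property: if $x\subseteq y$ in $X$ and $f(x)\ne f(y)$, then $\bar q\in\Gamma$ for some $q\in y\setminus x$.
\end{lemma}

\begin{proof}
For $Q\subseteq P$, call a set \emph{$Q$-basic} if it is a finite intersection of sets $U_q$ and $V_q$ with $q\in Q$. For all $i$ and $m$, compactness gives a finite $Q$ such that $K_i$ is covered by $Q$-basic sets on each of which $f$ varies by less than $2^{-m}$. Any larger $Q$ has the same property, so $\CMC$ provides a family $(Q_{i,m})$ of such finite sets. Let $\Gamma_n$ consist of all initial segments of the sequences $\bar q$ with $q\in Q_{i,m}$ and $i,m\le n$.

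Suppose that $x\subseteq y$ and no $q\in y\setminus x$ has $\bar q\in\Gamma$. Then each $Q_{i,m}$-basic set containing $x$ also contains $y$. Taking $i$ with $x\in K_i$, we get $|f(x)-f(y)|<2^{-m}$ for every $m$, so $f(x)=f(y)$.
\end{proof}

\begin{theorem}\label{thm: UL DMC}
Urysohn's lemma implies $\DMC$.
\end{theorem}

\begin{proof}
Let $T$ be a pruned tree and $X$ the space constructed above. By Theorem~\ref{thm: UL CMC}, $\CMC$ holds, so $X$ is normal by Lemma~\ref{lem: normal}. Since $\varnothing$ and $P=\dn\top$ are distinct points of $X$, there is a continuous $f:X\to[0,1]$ with $f(\varnothing)\ne f(P)$. Let $\Gamma_n$ and $\Gamma$ be as in Lemma~\ref{lem: support}.

Call $p\in P$ \emph{active} if there is $x\in X$ with $\Lambda(p)\subseteq x$ and $f(x\cup\dn p)\ne f(x)$. Taking $x=\varnothing$ shows that $\top$ is active. If $x$ witnesses that $p$ is active, then $(x\cup\dn p)\setminus x$ consists of extensions of $p$. By Lemma~\ref{lem: support}, one of them has $\bar q\in\Gamma$, and hence $\bar p\in\Gamma$.

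\begin{claim}
Each active word has an active child.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that no child of $p$ is active. Let $y\in X$ contain $\Lambda(p)$ and let $p(s,0)\in P$. By Lemma~\ref{lem: order}(1), $y$ contains $\Lambda(p(s,0))$ and $y\cup\dn p(s,k)$ contains $\Lambda(p(s,k+1))$. Therefore,
\[
f(y)=f(y\cup\dn p(s,0))=f(y\cup\dn p(s,1))=\cdots.
\]
Now let $x\in X$ contain $\Lambda(p)$. Applying this repeatedly, we get $f(x\cup\dn G)=f(x)$ for each finite set $G$ of children of $p$.

As $G$ increases, $x\cup\dn G$ converges to $x\cup\dn p$. Indeed, if $x\cup\dn p\in V_q$, then its subsets $x\cup\dn G$ are all in $V_q$. If $x\cup\dn p\in U_q$, then $x\in U_q$ or $q<p$. In the first case $x\cup\dn G\in U_q$ for all $G$. In the second this holds once $G$ contains the child given by Lemma~\ref{lem: order}(2). By continuity, $f(x\cup\dn p)=f(x)$. Thus, $p$ is not active.
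\end{proof}

Let $H=\{\bar p:p\text{ is active}\}$. Then $H\subseteq\Gamma$, the empty sequence is in $H$, and each member of $H$ has an immediate successor in $H$. Let $T'_0$ consist of the empty sequence. Given a nonempty finite $T'_n\subseteq H$, let $m$ be least such that each member of $T'_n$ has an immediate successor in $H\cap\Gamma_m$, and let $T'_{n+1}$ be the set of all these successors. Then $\bigcup_nT'_n$ is a pruned subtree of $T$ with finite levels.
\end{proof}

\section{Equivalences and complete regularity}\label{sec: abstract}

It remains to connect the algebraic statements of Theorem~\ref{thm: main} with Urysohn's lemma. We do this by way of complete regularity of compact regular frames.

\begin{proposition}\label{prop: frames UL}
If every compact regular frame is completely regular, then Urysohn's lemma holds.
\end{proposition}

\begin{proof}
Let $X$ be normal. With $U\prec V$ iff $\cl(U)\subseteq V$, the algebra $\RO(X)$ is a de Vries algebra, so it is isomorphic to $\mathfrak B(L)$ for some $L\in\KRFrm$. Let $a\prec b$ in $\mathfrak B(L)$. The elements of $L$ from which there is a scale to $b$ form an ideal with join $b$. Since $a^*\vee b=1$ and $L$ is compact, $a$ belongs to this ideal. Applying $(-)^{**}$ gives a scale from $a$ to $b$ in $\mathfrak B(L)$.

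If $E,F\subseteq X$ are disjoint and closed, there are $U\prec V$ in $\RO(X)$ with $E\subseteq U$ and $V\cap F=\varnothing$. A scale from $U$ to $V$ defines the required function.
\end{proof}

\begin{proposition}\label{prop: Dieudonne frames}
If Dieudonn\'e's lemma holds for Baer-Specker algebras, then every compact regular frame is completely regular.
\end{proposition}

\begin{proof}
Let $L\in\KRFrm$, $B=\mathfrak B(L)$, and $(S,\ll)=\Sp(B)$. By Theorem~\ref{thm: known}(6), $S$ is uniformly dense in $D=D(S)$ and $\Id(D)=B$. By assumption, the closure $\lhd$ of $\ll$ is a KT-proximity.

Suppose $e,f\in B$ and $e\lhd f$. There are $s\ll t$ with $e-\frac14\le s$ and $t\le f+\frac14$. The map $\tau(x)=((2x-\frac12)\vee0)\wedge1$ preserves $\le$ and $\ll$, so $e\le\tau(s)\ll\tau(t)\le f$. Thus, $\lhd$ restricts to the original proximity of $B$. By Theorem~\ref{thm: known}(4), $B\cong\ann(A)$ for $A=\mathfrak R(D,\lhd)$. Hence, $L\cong\arch(A)$, which is completely regular.
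\end{proof}

To handle arbitrary equivalences we need a categorical property that forces complete regularity.

\begin{definition}
Consider a category with an initial object $O$, a product $O\times O$, and a coproduct $W$ of $\omega$ copies of $O\times O$. We call an object $G$ a \emph{small generator} if there is a monomorphism $G\to W$ and $\hom(G,-)$ reflects isomorphisms.
\end{definition}

\begin{lemma}\label{lem: generator}
Both $\ubal$ and $\KT$ have a small generator.
\end{lemma}

\begin{proof}
View $A\in\ubal$ as a subalgebra of $C(L)$, where $L=\arch(A)$. If $a\in A$ and $0\le a\le1$, then composition with $a$ is a morphism $C[0,1]\to C(L)$. It lands in $A$, since it sends polynomials into $A$ and each continuous function is the limit of its Bernstein polynomials. As morphisms are nonexpansive, it is the only morphism sending the identity function to $a$. Thus, $\hom(C[0,1],A)$ is naturally the set $\{a\in A:0\le a\le1\}$. A morphism that is bijective on these sets is an isomorphism.

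Similarly, approximating $\varphi\in C(2^\omega)$ by the functions $x\mapsto\varphi(x_0,\dots,x_n,0,0,\dots)$, we see that morphisms $C(2^\omega)\to A$ correspond to sequences of idempotents of $A$. The initial object is $\mathbb R$, and morphisms $\mathbb R^2\to A$ correspond to idempotents, so $W=C(2^\omega)$. The binary expansion map $2^\omega\to[0,1]$ is onto, so $C[0,1]$ embeds in $W$. Hence, $C[0,1]$ is a small generator of $\ubal$.

The algebras $\mathbb R$, $\mathbb R^2$, $C(2^\omega)$, and $C[0,1]$ are separable. By Lemma~\ref{lem: insertion}, they lie in the full subcategory of $\ubal$ that corresponds to $\KT$. So $\KT$ has a small generator as well.
\end{proof}

\begin{proposition}\label{prop: generator frames}
If $\KRFrm$ has a small generator, then every compact regular frame is completely regular.
\end{proposition}

\begin{proof}
In $\KRFrm$ we have $O=2$, and morphisms $2\times2\to L$ correspond to complemented elements of $L$. Therefore, $W$ is the ideal frame of the free boolean algebra on $\omega$; that is, the frame of opens of $2^\omega$. Let $G$ be a small generator and $h:G\to W$ a monomorphism.

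We first show that $h$ is one-to-one. Suppose $h(a)=0$, and consider the compact subframe
\[
N=\{(x,y)\in G\times G:x\vee a=y\vee a\}.
\]
Each $(x,y)\in N$ is the join of $(x\wedge y,x\wedge y)$, $(x\wedge a,0)$, and $(0,y\wedge a)$. If $v\prec u$ in $G$, then $(v,v)\prec(u,u)$ in $N$. If moreover $u\le a$, then $(v^*,1)\in N$, so $(v,0)\prec(u,0)$, and symmetrically $(0,v)\prec(0,u)$. Thus, $N$ is regular. The two projections $N\to G$ have the same composite with $h$, so they are equal. Evaluating at $(a,0)$ gives $a=0$. So $h$ is dense, and a dense homomorphism between compact regular frames is one-to-one (see, e.g., \cite{PP12}).

For clopen $U\subseteq2^\omega$, let $g_U=\bigvee\{x\in G:h(x)\subseteq U\}$. Given $a\prec b$ in $G$, take $a\prec a'\prec b'\prec b$ and a clopen $U$ with $h(a')\subseteq U\subseteq h(b')$. Then $a'\le g_U\le b'$, so $a\prec g_U\prec b$. There are only countably many clopen sets, so we can build scales by always using the first suitable $U$. Consequently, $G$ is completely regular.

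Now let $L\in\KRFrm$, and let $L_0$ be the subframe generated by the images of all morphisms $G\to L$. It is compact, and it is completely regular since it is generated by completely regular subframes. The inclusion induces a bijection $\hom(G,L_0)\to\hom(G,L)$, so $L_0=L$.
\end{proof}

\section{Assembling the results}\label{sec: summary}

We are now in a position to prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Theorems~\ref{thm: square}, \ref{thm: Dieudonne}, and \ref{thm: KT} show that (1) implies (2), (4), and (6), and (2)$\Rightarrow$(3) is obvious.

Both $\dev$ and $\PBSp$ are equivalent to $\KRFrm$, and having a small generator is invariant under equivalence. So (3)$\Rightarrow$(5) follows from Lemma~\ref{lem: generator} and Proposition~\ref{prop: generator frames}. Propositions~\ref{prop: Dieudonne frames} and \ref{prop: frames UL} give (4)$\Rightarrow$(5)$\Rightarrow$(8).

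For (6)$\Rightarrow$(7), let $\varphi:F\to[0,1]$ be continuous on a closed set $F$. Extending $\varphi$ by $0$ and by $1$ gives an upper and a lower semicontinuous function, and any continuous function between them extends $\varphi$. The usual reduction of the unbounded case to the bounded one needs no choice. Finally, (7)$\Rightarrow$(8) is clear, and (8)$\Rightarrow$(1) is Theorem~\ref{thm: UL DMC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: second}]
(1) Apply Corollary~\ref{cor: R} and Proposition~\ref{prop: R CMC}.

(2) Under $\BPI$, taking the frame of opens is a dual equivalence between $\KHaus$ and $\KRFrm$ (Isbell duality \cite{Isb72}; see \cite[Thm.~2.7]{Mas22}). Under $\DC$, the functor $C:\KRFrm\to\ubal$ is an equivalence by the proof of Theorem~\ref{thm: square}. Composing the two yields Gelfand duality.

Conversely, suppose that $\KHaus$ and $\ubal$ are dually equivalent. Each object of $\KHaus$ other than the initial one receives a morphism from the terminal object. Therefore, each nonzero $A\in\ubal$ has a morphism to $\mathbb R$. Let $B$ be a nontrivial boolean algebra and $L$ its ideal frame. Then $C(L)\in\ubal$ and $\Id(C(L))\cong B$, so a morphism $C(L)\to\mathbb R$ restricts to a boolean homomorphism $B\to2$. This proves $\BPI$.

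By Isbell duality, $\ubal$ is now equivalent to $\KRFrm$, hence to $\dev$. Thus, $\DMC$ holds by Theorem~\ref{thm: main}. Under $\BPI$ each set can be linearly ordered \cite{Jec73}, so each pruned tree with finite levels has a leftmost branch. Consequently, $\DC$ holds.
\end{proof}

The strength over $\ZF$ of the assertion that each functor is a well-defined (dual) equivalence is therefore as follows. The entry for $\Sp$ is due to \cite{BCMOa}.
\[
\begin{array}{c|c|c|c|c}
\Sp&\mathfrak R&\ann&D&C:\KHaus\to\ubal\\ \hline
\text{provable}&\CMC&\DMC&\DMC&\BPI+\DC
\end{array}
\]

\begin{remark}
\hfill
\begin{enumerate}
\item In the basic Cohen model $\BPI$ holds and $\DC$ fails \cite{HL71}. So de Vries duality is true there, by Isbell duality and Theorem~\ref{thm: known}(1), while Gelfand duality and all statements of Theorem~\ref{thm: main} are false.
\item Countable choice also allows us to order the finite levels of a tree, so in its presence Urysohn's lemma is equivalent to $\DC$. Thus, the independence result of \cite{Tac19} is witnessed by every model of countable choice in which $\DC$ fails, such as Jensen's \cite[Thm.~8.12]{Jec73}.
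\end{enumerate}
\end{remark}

\appendix

\section*{Appendix: Urysohn's lemma for compact spaces}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

In view of items (5) and (8) of Theorem~\ref{thm: main}, one may ask whether Urysohn's lemma for compact Hausdorff spaces can be added to the list. We show that in $\ZFA$ it cannot; we do not know the answer in $\ZF$. We refer to \cite[Ch.~4]{Jec73} for permutation models. The use of a vector space of atoms goes back to \cite{Lau62}.

\begin{theorem}
There is a permutation model in which $\CMC$ fails and Urysohn's lemma holds for all compact Hausdorff spaces.
\end{theorem}

\begin{proof}
Let the atoms form a vector space of countably infinite dimension over the two-element field. Take the group of all linear automorphisms, with finite subspaces as supports. If $n>\dim E$, then no nonempty finite set of independent $n$-tuples is supported by $E$. Thus, $\CMC$ fails.

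Let $X$ be a compact Hausdorff space in the model, and let $E$ support $X$ and its topology. The open sets supported by $E$ can be well ordered in the model. Since $E$ can be taken arbitrarily large, Urysohn's construction goes through once we show that disjoint closed sets $K,K'$ supported by $E$ have disjoint open neighborhoods supported by $E$.

Take open sets with $K\subseteq O$, $\cl(O)\subseteq U$, $K'\subseteq O'$, $\cl(O')\subseteq U'$, and $U\cap U'=\varnothing$. They are all supported by $E+\langle\mathbf a\rangle$ for some $k$-tuple $\mathbf a$ independent over $E$. From now on, a \emph{tuple} is a $k$-tuple independent over $E$. For a tuple $\mathbf b$, let $O_{\mathbf b}$ and $U_{\mathbf b}$ be the images of $O$ and $U$ under any automorphism that fixes $E$ pointwise and sends $\mathbf a$ to $\mathbf b$.

Call $\mathbf b$ \emph{generic} for $x\in X$ if it is independent over some support of $x$ containing $E$. Whether $x\in U_{\mathbf b}$ is the same for all generic $\mathbf b$. Let $\widetilde U$ be the set of those $x$ for which it holds, and define $\widetilde U'$ likewise. These two sets are disjoint and supported by $E$, as are their interiors. By symmetry, it suffices to show that $\widetilde U$ is a neighborhood of $K$. Suppose that it is not.

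For a finite subspace $Z\supseteq E+\langle\mathbf a\rangle$, let $F(Z)$ be the set of $x\in X$ for which there is a decomposition $Z=W\oplus\langle\mathbf a\rangle$ with $E\subseteq W$ such that
\begin{enumerate}[(i)]
\item $x\in\cl(O_{\mathbf b})$ for each tuple $\mathbf b$ in $W$;
\item $x\notin U_{\mathbf b}$ for each tuple $\mathbf b$ in $Z$ that is independent over $W$.
\end{enumerate}
The set $F(Z)$ is closed because there are only finitely many $W$. If $Z\subseteq Z'$ and $W$ witnesses $x\in F(Z')$, then $W\cap Z$ witnesses $x\in F(Z)$.

To see that $F(Z)\ne\varnothing$, fix such a decomposition. The intersection of the finitely many $O_{\mathbf b}$ with $\mathbf b$ in $W$ is a neighborhood of $K$, so it contains a point $x\notin\widetilde U$. Moving $x$ by an automorphism that fixes $W$ pointwise, we may assume that $\mathbf a$ is independent over a support of $x$ containing $W$. Then each tuple in (ii) is generic for $x$, and so $x\in F(Z)$.

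The family of all $F(Z)$ is supported by $E+\langle\mathbf a\rangle$, so by compactness it has a common point $x$. Let $S\supseteq E+\langle\mathbf a\rangle$ support $x$, let $\mathbf w$ be a tuple independent over $S$, and let $W$ witness $x\in F(S+\langle\mathbf w\rangle)$. Let $\mathbf b$ be the projection of $\mathbf w$ to $W$ along $\langle\mathbf a\rangle$. Both $\mathbf b$ and $\mathbf b+\mathbf a$ are independent over $S$, hence generic for $x$. But $x\in U_{\mathbf b}$ by (i), while $x\notin U_{\mathbf b+\mathbf a}$ by (ii). This is a contradiction.
\end{proof}

\end{document}
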